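\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Nonic Heisenberg extensions]{A short proof of Malle's conjecture for nonic Heisenberg extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouvry and Koymans showed that there are asymptotically $cX^{1/4}$ nonic Heisenberg fields of discriminant at most $X$. We give a short proof, with an explicit constant and the error term $O_\eps(X^{3/14+\eps})$. The fields with a given cubic subfield $F$ are described by ideals of $F(\sqrt{-3})$ with prescribed cubic residue symbols. One classical estimate then counts these ideals.
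\end{abstract}

\maketitle

\section{Introduction}
How many number fields have a given Galois group and discriminant at most $X$? For a transitive permutation group $G$, Malle \cite{Malle1,Malle2} predicted an answer of the shape
\[
c(G)\,X^{a(G)}(\log X)^{b(G)-1},
\]
with exponents that can be read off from $G$. His value of $b(G)$ is sometimes wrong \cite{Kluners}, but the prediction has been confirmed for many groups. Examples are the abelian groups (Wright \cite{Wright}), $S_3$ (Davenport--Heilbronn \cite{DH}) and $D_4\subseteq S_4$ (Cohen--Diaz y Diaz--Olivier \cite{CDO}).

This paper concerns $\Heis_3$, the non-abelian group of order $27$ and exponent $3$. A \emph{nonic Heisenberg field} is a number field of degree $9$ whose normal closure has this Galois group. Let $N(\Heis_3,X)$ count the isomorphism classes of such fields with absolute discriminant at most $X$. We prove the following.

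\begin{theorem}\label{tMain}
There is a constant $c(\Heis_3)>0$ such that, for all $\eps>0$ and $X\geq 1$,
\[
N(\Heis_3,X)=c(\Heis_3)\,X^{1/4}+O_\eps\bigl(X^{3/14+\eps}\bigr).
\]
\end{theorem}

The constant is given in equation \eqref{eConstant}. With the error term $O_A(X^{1/4}(\log X)^{-A})$, the theorem is due to Fouvry and Koymans \cite{FK}. Our constant agrees with theirs once a factor $2$ at the prime $3$ is restored in the arXiv version of their paper, see \S\ref{sComments}.

The proof in \cite{FK} constructs the Heisenberg extension of $\Q_3$ by Kummer theory and expresses $N(\Heis_3,X)$ as a character sum. This sum is cut into fourteen parts, which are treated by successive truncations and Siegel--Walfisz theorems over $\Q$ and $\Q(\sqrt{-3})$. The asymptotic formula is now also a special case of much more general results. Kl\"uners and Wang \cite{KW} count Heisenberg extensions of degree $\ell^2$ of any number field by extending Wright's idelic method. Alberts, Lemke Oliver, Wang and Wood \cite[Corollary 1.2]{ALOWW} treat all nilpotent groups whose elements of minimal index commute. They combine harmonic analysis on Galois cohomology \cite{AO} with separate uniform upper bounds. Alberts and Bucur \cite{AB} obtain power savings for many nilpotent groups from multiple Dirichlet series.

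Our argument rests on a coincidence of two numbers. The group $\Heis_3\subseteq S_9$ has six elements of minimal index. For a fixed cubic subfield $F$, they can generate inertia at $p\neq 3$ only when $p$ splits completely in $K=F(\sqrt{-3})$, and then $K$ has six primes above $p$. We match these two sets. This turns the count of fields into a count of ideals of $K$, and the remaining local conditions become values of cubic residue symbols (Proposition \ref{pIdeals}). A single estimate for sums over ideals (Lemma \ref{lIdeals}) gives both the asymptotic for each $F$ and the uniformity needed to sum over $F$. The discriminant at $3$ takes one paragraph, because inertia is abelian and all its non-trivial characters have the same conductor. Apart from textbook class field theory \cite{CF} we use only Perron's formula and the convexity bound. In particular we need no zero-free region, no duality theorem for twisted Galois modules and no information on the class group or units of $F$.

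Several ingredients are borrowed. Fixing a subfield and summing over it is the strategy of \cite{CDO} and, in various forms, of the works just discussed. Describing a nilpotent extension by the images of inertia generators goes back to the method of Scholz and Reichardt \cite[\S2.1]{Serre} and to Koch \cite[Chapter 11]{Koch}. Koymans and Pagano \cite{KP} applied it to Malle's conjecture. Theorem \ref{tParam} restates and reproves the algebraic results of \cite[\S2]{FK} in this language. The comparison with ideals of $K$ is modelled on Cohn's count of cyclic cubic fields \cite{Cohn}. Lemma \ref{lIdeals} is a weak form of estimates going back to Landau \cite{Landau}, and convexity bounds are also the source of uniformity in \cite{AB}.

We never use that $\Q(\sqrt{-3})$ has class number one. We therefore expect the argument to carry over to $\Heis_\ell\subseteq S_{\ell^2}$ for every odd prime $\ell$, but we do not pursue this here.

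\section{The Heisenberg group}
The letters $p$ and $r$ denote primes, $\omega(n)$ is the number of prime divisors of $n$, and $j=e^{2\pi i/3}$. For every $p$ we fix a decomposition group $D_p$ in the absolute Galois group $G_\Q$, with inertia subgroup $I_p$. All homomorphisms are continuous.

\subsection{The action on nine points}
We realize $G=\Heis_3$ as the group of permutations
\[
[a,b,c]\colon (x,y)\mapsto(x+a,\ y+bx+c)\qquad(a,b,c\in\F_3)
\]
of $\F_3^2$. Its center is $Z=\{[0,0,c]\}$, and the coordinates $(a,b)$ identify $G/Z$ with $\F_3^2$. Two elements $g,h$ commute if and only if their images in $G/Z$ are linearly dependent. Otherwise they generate $G$, with the defining relations that $g^3=h^3=1$ and that their commutator is central. Hence $\mathrm{Aut}(G)$ acts simply transitively on the ordered non-commuting pairs.

The \emph{index} $\ind$ of an element or subgroup of $G$ is $9$ minus its number of orbits. We call the six elements $[0,b,c]$ with $b\neq0$ \emph{minimal}. They have three fixed points and index $4$. The other non-trivial elements have no fixed point and index $6$. We also have
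\begin{equation}\label{eIndex}
\ind(\langle g\rangle Z)=\ind(g)+2\qquad\text{for } g\notin Z,
\end{equation}
since $\langle g\rangle Z$ has three orbits if $g$ is minimal, and one orbit if not.

A homomorphism $\rho\colon G_\Q\to G$ makes $\F_3^2$ a Galois set. Let $L_\rho$ be the corresponding \'etale algebra of degree $9$, and let $\Delta(\rho)$ be its absolute discriminant.

\begin{lemma}\label{l108}
The number of surjective $\rho$ with $\Delta(\rho)\leq X$ is $108\,N(\Heis_3,X)$.
\end{lemma}

\begin{proof}
If $\rho$ is surjective, then $L_\rho$ is a nonic Heisenberg field. Conversely, let $L$ be such a field, with normal closure $M$. A generator $h$ of $\Gal(M/L)$ is not central, so we can fix $g\in\Gal(M/\Q)$ not commuting with it. The surjections with $L_\rho\cong L$ are the isomorphisms $\rho\colon\Gal(M/\Q)\to G$ for which $\rho(h)$ has a fixed point. There are $6$ choices for $\rho(h)$, and then $27-9=18$ for $\rho(g)$.
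\end{proof}

\subsection{Cubic characters}
We identify characters of $G_\Q$ with primitive Dirichlet characters. For $p\equiv0,1\bmod3$, fix a character $\chi_p$ of order $3$ and conductor $p$ (conductor $9$ if $p=3$), and fix $\tau_p\in I_p$ with $\chi_p(\tau_p)=j$. For $p\equiv2\bmod3$, put $\chi_p=1$ and $\tau_p=1$. In all cases choose a Frobenius element $\sigma_p\in D_p$ with $\chi_p(\sigma_p)=1$. For $r\neq p$ we then have $\chi_p(\tau_r)=1$ and $\chi_p(\sigma_r)=\chi_p(r)$.

By the Kronecker--Weber theorem, the non-trivial $\chi_p$ form a basis of the characters of $G_\Q$ of order dividing $3$. The group $\Q_r^*/\Q_r^{*3}$ has order $9$ if $r\equiv0,1\bmod 3$, and order $3$ otherwise. So by local class field theory the characters of $D_r$ of order dividing $3$ are generated by $\chi_r$ and an unramified character. For an elementary abelian $3$-group $A$, this gives two facts.
\begin{itemize}
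\item[(A)] A homomorphism $G_\Q\to A$ is determined by its values at the $\tau_p$ with $p\equiv0,1\bmod3$. These values are arbitrary, provided that almost all are trivial.
\item[(B)] For a homomorphism $\phi\colon D_r\to A$ we have $\phi(I_r)=\langle\phi(\tau_r)\rangle$ and $\phi(D_r)=\langle\phi(\tau_r),\phi(\sigma_r)\rangle$.
\end{itemize}

\subsection{Homomorphisms to the Heisenberg group}

\begin{definition}
A \emph{family} is a sequence $\mathbf g=(g_p)_p$ of elements $g_p=[a_p,b_p,c_p]$ of $G$, with $g_p=1$ for almost all $p$ and for all $p\equiv2\bmod3$. For every prime $r$ we put
\[
\theta_r(\mathbf g):=\prod_{p\neq r}\chi_p(r)^{a_rb_p-b_ra_p}.
\]
The family is \emph{admissible} if $\theta_r(\mathbf g)=1$ for all $r\neq3$.
\end{definition}

By (A), a family determines a homomorphism $\bar\rho\colon G_\Q\to G/Z$ with $\bar\rho(\tau_p)=(a_p,b_p)$. Its coordinates correspond to the characters $\prod\chi_p^{a_p}$ and $\prod\chi_p^{b_p}$. Hence $\theta_r(\mathbf g)=j^{\det(\bar\rho(\tau_r),\bar\rho(\sigma_r))}$, and (B) gives
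\begin{equation}\label{eCyclic}
\theta_r(\mathbf g)=1\iff\bar\rho(D_r)\text{ is cyclic}.
\end{equation}

\begin{lemma}\label{lInertia}
Let $\rho\colon G_\Q\to G$ be a homomorphism and put $g_p=\rho(\tau_p)$. If $\theta_r(\mathbf g)=1$, then $\rho(I_r)=\langle g_r\rangle$. Otherwise $r=3$, $g_r\notin Z$ and $\rho(I_r)=\langle g_r\rangle Z$.
\end{lemma}

\begin{proof}
The reduction of $\rho$ modulo $Z$ is $\bar\rho$. In the first case $\rho(D_r)$ is cyclic modulo the center, hence abelian, and we apply (B). In the second case $g_r$ and $\rho(\sigma_r)$ do not commute. Their commutator generates $Z$, and it lies in $\rho(I_r)$ because $I_r$ is normal in $D_r$. Applying (B) to $\bar\rho$ gives $\rho(I_r)=\langle g_r\rangle Z\cong\F_3^2$. Tame inertia is cyclic, so $r=3$.
\end{proof}

For $g\in G$ and a cube root of unity $\theta$, define
\[
\mu(g,\theta):=\begin{cases}9^{\ind(g)}&\text{if }\theta=1,\\ 9^{\ind(g)+2}&\text{if }\theta\neq1.\end{cases}
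\]

\begin{theorem}\label{tParam}
The map $\rho\mapsto\mathbf g=(\rho(\tau_p))_p$ is a bijection from $\Hom(G_\Q,G)$ to the set of admissible families. Moreover
\begin{equation}\label{eDisc}
\Delta(\rho)=\mu(g_3,\theta_3(\mathbf g))\prod_{p\neq3}p^{\ind(g_p)}.
\end{equation}
\end{theorem}

\begin{proof}
The family of a homomorphism is admissible by Lemma \ref{lInertia}. Conversely, let $\mathbf g$ be admissible. A homomorphism with family $\mathbf g$ must be a lift of $\bar\rho$ to $G$. Let $\beta\in H^2(G_\Q,Z)$ be the obstruction to lifting. Since $G$ has exponent $3$, the map $G\to G/Z$ splits over every cyclic subgroup. So by \eqref{eCyclic}, $\beta$ vanishes on $D_r$ for all $r\neq3$.

Over $k=\Q(j)$ we may identify $Z$ with the cube roots of unity, and $\beta$ restricts to a class in $\Br(k)[3]$. Its local invariants vanish, except perhaps at the unique place above $3$. The exact sequence
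\[
0\to\Br(k)\to\bigoplus_v\Br(k_v)\xrightarrow{\ \sum\mathrm{inv}_v\ }\Q/\Z
\]
shows that this class is zero. Corestriction gives $2\beta=0$, so $\beta=0$ and a lift exists. The other lifts are its twists by $\Hom(G_\Q,Z)$. By (A), exactly one lift sends $\tau_p$ to $g_p$ for all $p$. This proves the bijection.

At $p\neq3$ the ramification is tame, so $v_p(\Delta(\rho))=\ind(\rho(I_p))=\ind(g_p)$. For $p=3$, let $E$ be the maximal unramified subfield of the extension of $\Q_3$ cut out by $\rho$. Base change to $E$ preserves the valuation of the discriminant. The algebra $L_\rho\otimes E$ is a product of totally ramified extensions $E_i/E$, one for each orbit of $\rho(I_3)$. By Lemma \ref{lInertia} they are abelian of exponent dividing $3$. The $3$-adic logarithm shows that $1+9\mathcal O_E=(1+3\mathcal O_E)^3$. Hence every non-trivial character of $\Gal(E_i/E)$ has conductor exponent at most $2$, and exactly $2$ because it is wildly ramified. The conductor--discriminant formula yields
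\[
v_3(\Delta(\rho))=\sum_i2\bigl([E_i:E]-1\bigr)=2\ind(\rho(I_3)).
\]
Now \eqref{eDisc} follows from Lemma \ref{lInertia} and \eqref{eIndex}.
\end{proof}

\subsection{Counting Heisenberg extensions by ideals}
We sort the families by the character $\chi=\prod_p\chi_p^{a_p}$. Let $N_\chi(X)$ be the number of admissible families with character $\chi$ for which \eqref{eDisc} is at most $X$.

\begin{lemma}\label{lFibres}
For $X\geq1$ we have
\[
108\,N(\Heis_3,X)=\sum_{\chi\neq1}N_\chi(X)+O_\eps(X^{1/6+\eps}).
\]
\end{lemma}

\begin{proof}
Every surjection has $\chi\neq1$. By Lemma \ref{l108} it remains to bound the number of non-surjective $\rho$ with $\chi\neq1$ and $\Delta(\rho)\leq X$. For such a $\rho$, some $g_r$ has $a_r\neq0$. No $g_p$ is minimal, since otherwise $g_p$ and $g_r$ would generate $G$. By \eqref{eDisc}, the product $n$ of the primes with $g_p\neq1$ therefore satisfies $n^6\leq X$. Each $n$ comes from at most $26^{\omega(n)}\ll_\eps n^\eps$ families.
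\end{proof}

Now fix $\chi\neq1$, that is, fix the $a_p$. Let $q=q_\chi$ be the product of the primes $p\neq3$ with $a_p\neq0$. Let $K$ be the abelian sextic field obtained by adjoining $j$ to the cubic field of $\chi$. For an integer $n$ and a prime $\fp\nmid3n$ of $K$, the symbol $(n/\fp)_3$ is the cube root of unity congruent to $n^{(\Nm\fp-1)/3}$ modulo $\fp$. It is extended multiplicatively to ideals.

\begin{definition}
Let $\mathcal A_\chi$ be the set of pairs $(\fa,d)$, with $\fa$ an integral ideal of $K$ and $d\geq1$ an integer, such that $d\,\Nm\fa$ is squarefree, coprime to $q$, and composed of primes congruent to $1$ modulo $3$. For $x>0$ and a vector $\bxi=(\xi_r)_{r\mid3q}$ of cube roots of unity, put
\[
S_\chi(x,\bxi):=\sum_{\substack{(\fa,d)\in\mathcal A_\chi,\ d^{3/2}\Nm\fa\leq x\\ (r/\fa)_3=\xi_r\textup{ for all }r\mid3q}}2^{\omega(d)}.
\]
Finally, put
\[
w(\chi):=\begin{cases}47&\textup{if }\chi(3)=1,\\ 35&\textup{if }\chi(3)\in\{j,j^2\},\\ 5&\textup{if }\chi(3)=0.\end{cases}
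\]
\end{definition}

\begin{proposition}\label{pIdeals}
There are integers $\mu_i\geq1$ and vectors $\bxi_i$, for $1\leq i\leq27\cdot9^{\omega(q)}$, such that for all $X>0$
\[
N_\chi(X)=\sum_iS_\chi\bigl(X^{1/4}q^{-3/2}\mu_i^{-1/4},\bxi_i\bigr).
\]
They satisfy $\sum_i\mu_i^{-1/4}=9^{\omega(q)-1}w(\chi)$.
\end{proposition}

\begin{proof}
First take $p\equiv1\bmod3$ with $p\nmid q$. Then $a_p=0$ and $\theta_p(\mathbf g)=\chi(p)^{-b_p}$. So the condition at $p$ says that $g_p$ is central, or that $g_p$ is minimal and $\chi(p)=1$.

The field $K$ has six primes $\fp$ of norm $p$ if $\chi(p)=1$, and none otherwise. For such a prime, $n\mapsto(n/\fp)_3$ is a character of order $3$ modulo $p$, so it is $\chi_p$ or $\chi_p^2$. Complex conjugation interchanges the two cases, so each occurs three times. We may thus fix a bijection between the six minimal elements $[0,b,c]$ and the six primes $\fp$ such that
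\begin{equation}\label{eMatch}
\chi_p^{\,b}=(\,\cdot\,/\fp)_3.
\end{equation}

Let $\fa$ be the product of the primes $\fp$ matched with the minimal $g_p$, $p\nmid3q$. Let $d$ be the product of the $p\nmid3q$ with $g_p\in Z\setminus\{1\}$. Then $(\fa,d)\in\mathcal A_\chi$, and every pair in $\mathcal A_\chi$ comes from exactly $2^{\omega(d)}$ sequences $(g_p)_{p\nmid3q}$ satisfying the conditions at the primes not dividing $3q$.

Next choose $(b_r,c_r)$ for all $r\mid3q$. Let $\mathbf h$ be the family that agrees with $\mathbf g$ at these primes and is trivial elsewhere. By \eqref{eMatch},
\[
\theta_r(\mathbf g)=\theta_r(\mathbf h)\,(r/\fa)_3^{a_r}\qquad(r\mid3q).
\]
For $r\mid q$ we have $a_r\neq0$, so the condition at $r$ prescribes one value $\xi_r$ for $(r/\fa)_3$. We also fix the value $\xi_3$ of $(3/\fa)_3$. The discriminant \eqref{eDisc} then equals
\[
\mu\,q^6d^6(\Nm\fa)^4,\qquad\text{where }\mu=\mu\bigl(g_3,\theta_3(\mathbf h)\xi_3^{a_3}\bigr).
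\]
This proves the first assertion, with $i$ running over the $27\cdot9^{\omega(q)}$ pairs $(\mathbf h,\xi_3)$.

For the second, fix one of the $9^{\omega(q)}$ choices at the primes dividing $q$, and sum $\mu^{-1/4}$ over $(b_3,c_3,\xi_3)$. If $a_3=0$, then $\theta_3=\chi(3)^{-b_3}$, and $g_3$ is trivial, central of order $3$ or minimal in $1$, $2$ and $6$ ways respectively. If $a_3\neq0$, all nine choices of $g_3$ have index $6$, and $\theta_3$ takes each value once as $\xi_3$ varies. In the three cases defining $w(\chi)$, the sum is therefore
\[
3\Bigl(1+\frac2{27}+\frac69\Bigr)=\frac{47}9,\qquad
3\Bigl(1+\frac2{27}+\frac6{27}\Bigr)=\frac{35}9,\qquad
9\Bigl(\frac1{27}+\frac2{81}\Bigr)=\frac59.\qedhere
\]
\end{proof}

\section{Analytic prerequisites}
From now on implied constants depend only on $\eps$, which is small and may change from one occurrence to the next.

Let $\lambda$ be a primitive ray class character, possibly trivial, of a sextic field $K$. Let $Q$ be the absolute discriminant of $K$ times the norm of the conductor of $\lambda$. Let $\kappa$ be the residue of $L(s,\lambda)$ at $s=1$, so that $\kappa>0$ if $\lambda$ is trivial and $\kappa=0$ otherwise. The convexity bound \cite[Theorems 4 and 5]{Rademacher} states that
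\begin{equation}\label{eConvexity}
L(s,\lambda)\ll\Bigl|\frac{s+1}{s-1}\Bigr|\,\bigl(Q\,|s+1|^6\bigr)^{(1+\eps-\Re s)/2}\qquad(0\leq\Re s\leq1+\eps).
\end{equation}
In particular $\kappa\ll Q^\eps$.

\begin{lemma}\label{lIdeals}
Uniformly in $K$, $\lambda$ and $x>0$, we have
\[
\sum_{\Nm\fa\leq x}\lambda(\fa)=\kappa x+O\bigl(Q^{1/14+\eps}x^{6/7}\bigr).
\]
\end{lemma}

\begin{proof}
There are $O(n^\eps)$ ideals of norm $n$. If $x\leq Q^{1/2}$, the sum and $\kappa x$ are both $O(Q^\eps x)$, and $x\leq Q^{1/14}x^{6/7}$.

Otherwise define $T\in[1,x]$ by $Q^{1/2}T^4=x$. By the truncated Perron formula \cite[Corollary 5.3]{MV}, the sum is
\[
\frac1{2\pi i}\int_{1+\eps-iT}^{1+\eps+iT}L(s,\lambda)\frac{x^s}s\,\mathrm ds+O\Bigl(\frac{x^{1+\eps}}T\Bigr).
\]
Move the segment to $\Re s=\eps$, picking up the residue $\kappa x$. By \eqref{eConvexity}, the new vertical segment contributes $O(x^\eps Q^{1/2}T^3)=O(x^{1+\eps}/T)$. The horizontal segments obey the same bound, since $Q^{1/2}T^3\leq x$. Finally, for $\eps\leq1/10$,
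\[
x^{1+\eps}/T=Q^{\eps/2}xT^{4\eps-1}\leq Q^\eps xT^{-4/7}=Q^{1/14+\eps}x^{6/7}.\qedhere
\]
\end{proof}

\section{Study of the sum over ideals}

\subsection{Equidistribution of the cubic symbols}
For a character $\chi$ of order $3$, with $q$ and $K$ as before, put
\begin{equation}\label{eR}
R_\chi:=\lim_{s\to1^+}(s-1)\prod_{\substack{p\equiv1\bmod3\\ p\nmid q}}\Bigl(1+\frac{2(1+\chi(p)+\overline\chi(p))}{p^s}+\frac2{p^{3s/2}}\Bigr).
\end{equation}

\begin{proposition}\label{pEqui}
The limit \eqref{eR} exists and satisfies $0<R_\chi\ll q^\eps$. Uniformly in $\chi$, $\bxi$ and $x>0$, we have
\[
S_\chi(x,\bxi)=3^{-\omega(q)-1}R_\chi\,x+O\bigl(q^{2/7+\eps}x^{6/7}\bigr).
\]
\end{proposition}

\begin{proof}
Let $m=\prod_{r\mid3q}r^{e_r}$ run over the $3^{\omega(q)+1}$ positive divisors of $(3q)^2$. By orthogonality,
\begin{equation}\label{eOrth}
S_\chi(x,\bxi)=3^{-\omega(q)-1}\sum_m\Bigl(\prod_{r\mid3q}\xi_r^{-e_r}\Bigr)U(x,m),
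\end{equation}
where
\[
U(x,m):=\sum_{\substack{(\fa,d)\in\mathcal A_\chi\\ d^{3/2}\Nm\fa\leq x}}2^{\omega(d)}(m/\fa)_3.
\]

Fix $m$ and put $K'=K(\sqrt[3]m)$. By Artin reciprocity, $(m/\,\cdot\,)_3$ agrees on ideals coprime to $3q$ with a primitive ray class character $\lambda$ attached to $K'/K$. It is trivial only for $m=1$, since for $m\neq1$ the non-normal field $\Q(\sqrt[3]m)$ does not embed in the abelian field $K$.

We claim that $Q\ll q^4$. The field $K'$ is Galois over $\Q$ and unramified at the primes not dividing $3q$. Its inertia group at $r\mid q$ is tame, hence cyclic, and lies in $\Gal(K'/\Q(j))$, which has exponent $3$. Since $r$ already has ramification index $3$ in $K$, the extension $K'/K$ is unramified above $r$, and $v_r(Q)=4$. Moreover $v_3(Q)$ is bounded, because $Q$ divides the discriminant of $K'$ and $[K':\Q]\leq18$. This proves the claim.

For $\Re s>1$, the generating series of $U(x,m)$ is
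\begin{equation}\label{eEuler}
\prod_{\substack{p\equiv1\bmod3\\ p\nmid q}}\Bigl(1+\sum_{\Nm\fp=p}\frac{\lambda(\fp)}{p^s}+\frac2{p^{3s/2}}\Bigr).
\end{equation}
Write it as $L(s,\lambda)B(s)$. The Euler factor of $B$ at $p$ is that of \eqref{eEuler} multiplied by $\prod_{\fp\mid p}(1-\lambda(\fp)\Nm\fp^{-s})$. It is a polynomial in $p^{-s/2}$ with constant term $1$, bounded degree and bounded coefficients. For $p\nmid3q$ it has no term in $p^{-s/2}$ or $p^{-s}$. Indeed, the terms in $p^{-s}$ cancel if $p\equiv1\bmod3$, and $K$ has no prime of norm $p$ if $p\equiv2\bmod3$. Thus $B(s)=\sum_{n\geq1}b(n)n^{-s/2}$ and, for an absolute constant $C$,
\begin{equation}\label{eB}
\sum_{n\geq1}|b(n)|\,n^{-3/7}\leq C^{\omega(3q)}\prod_p\bigl(1+Cp^{-9/7}\bigr)\ll q^\eps.
\end{equation}
Since Lemma \ref{lIdeals} holds for all $x>0$, it gives
\[
U(x,m)=\sum_{n\geq1}b(n)\sum_{\Nm\fa\leq x/\sqrt n}\lambda(\fa)=\kappa B(1)\,x+O\bigl(q^{2/7+\eps}x^{6/7}\bigr).
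\]

For $m\neq1$ we have $\kappa=0$. For $m=1$ the product \eqref{eEuler} is the one in \eqref{eR}, so $R_\chi=\kappa B(1)\ll q^\eps$ by \eqref{eB}. In this case $B(1)$ is an absolutely convergent product of positive factors, so $R_\chi>0$. We conclude by inserting these estimates in \eqref{eOrth}.
\end{proof}

\subsection{The final step}

\begin{proof}[Proof of Theorem \ref{tMain}]
Define
\begin{equation}\label{eConstant}
c(\Heis_3):=2^{-2}3^{-6}\sum_\chi w(\chi)\,\frac{3^{\omega(q_\chi)}}{q_\chi^{3/2}}\,R_\chi,
\end{equation}
where $\chi$ runs over the primitive Dirichlet characters of order $3$. At most $3\cdot2^{\omega(q)}\ll q^\eps$ of them share a given $q$. By Proposition \ref{pEqui}, the series converges and has positive terms.

Combining Propositions \ref{pIdeals} and \ref{pEqui}, and noting that $q^{2/7}(X^{1/4}q^{-3/2})^{6/7}=q^{-1}X^{3/14}$, we obtain
\[
N_\chi(X)=\frac{w(\chi)}{27}\,\frac{3^{\omega(q)}}{q^{3/2}}\,R_\chi X^{1/4}+O\bigl(q^{-1+\eps}X^{3/14}\bigr).
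\]
By \eqref{eDisc}, $N_\chi(X)=0$ unless $q\leq X^{1/6}$. Over this range the error terms add up to $O(X^{3/14+\eps})$. Extending the sum of the main terms to all $\chi$ costs
\[
\ll X^{1/4}\sum_{q>X^{1/6}}q^{-3/2+\eps}\ll X^{1/6+\eps}.
\]
The theorem now follows from Lemma \ref{lFibres}, since $108\cdot27=2^23^6$.
\end{proof}

\subsection{Comments on the constant}\label{sComments}
This subsection is not needed for the proof. It refers to the arXiv version of \cite{FK} of February 2021; we have not compared with the formulas of the journal version.

The constant of \cite{FK} is written in terms of four quantities $\alpha_3$, $H_0$, $H_1$ and $H_2$, where $\alpha_3$ is the residue at $s=1$ of $\prod_{p\equiv1\bmod3}(1+2p^{-s})$. Dividing the product in \eqref{eR} by this one gives
\[
R_\chi=\alpha_3\prod_{p\mid q}\frac p{p+2}\prod_{\substack{p\equiv1\bmod3\\ p\nmid q}}\Bigl(1+2\,\frac{\chi(p)+\overline\chi(p)}{p+2}+\frac2{p^{1/2}(p+2)}\Bigr).
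\]
So $\alpha_3H_0$, $\alpha_3H_1$ and $\alpha_3H_2$ are the sums of $3^{\omega(q)}q^{-3/2}R_\chi$ over the characters with $\chi(3)\neq0$, $\chi(3)=1$ and $\chi(3)=0$ respectively. Hence
\[
c(\Heis_3)=2^{-2}3^{-6}\alpha_3\,(35H_0+12H_1+5H_2).
\]
The coefficients in \cite[(3.16)]{FK} are instead $32$, $8$ and $10/3$. The difference comes from \cite[Theorem 2.11 and (3.10)]{FK}, where a twist ramified at the primes dividing $d$ receives a factor $2$ for each such prime other than $3$. There are two cubic characters of conductor $9$, so the prime $3$ should receive this factor too. Doubling the seven subsums of \cite{FK} with $3\mid d$ gives exactly $35$, $12$ and $5$.

The discriminant $3^{16}19^4$ provides a check. We have $19\equiv1\bmod9$, and $3$ is not a cube modulo $19$. By Theorem \ref{tParam}, the homomorphisms with this discriminant correspond to the $18\cdot6=108$ families with $a_3\neq0$, with $g_{19}$ minimal and with all other $g_p$ trivial. They give exactly one field. At this value of $X$, the sum in \cite[Definition 3.5]{FK} jumps by $2/3$ as printed, and by $1$ after the correction.

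\begin{thebibliography}{99}

\bibitem{AB} B. Alberts and A. Bucur, \emph{Counting number fields using multiple Dirichlet series}, arXiv:2602.23619.

\bibitem{ALOWW} B. Alberts, R.~J. Lemke Oliver, J. Wang and M.~M. Wood, \emph{Inductive methods for counting number fields}, arXiv:2501.18574.

\bibitem{AO} B. Alberts and E. O'Dorney, \emph{Harmonic analysis and statistics of the first Galois cohomology group}, Res. Math. Sci. \textbf{8} (2021).

\bibitem{CF} J.~W.~S. Cassels and A. Fr\"ohlich (eds.), \emph{Algebraic Number Theory}, Academic Press, 1967.

\bibitem{CDO} H. Cohen, F. Diaz y Diaz and M. Olivier, \emph{Enumerating quartic dihedral extensions of $\Q$}, Compositio Math. \textbf{133} (2002), 65--93.

\bibitem{Cohn} H. Cohn, \emph{The density of abelian cubic fields}, Proc. Amer. Math. Soc. \textbf{5} (1954), 476--477.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971), 405--420.

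\bibitem{FK} \'E. Fouvry and P. Koymans, \emph{Malle's conjecture for nonic Heisenberg extensions}, arXiv:2102.09465; Ann. Inst. Fourier, online first (2026), doi:10.5802/aif.3779.

\bibitem{Kluners} J. Kl\"uners, \emph{A counter example to Malle's conjecture on the asymptotics of discriminants}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 411--414.

\bibitem{KW} J. Kl\"uners and J. Wang, \emph{Id\'elic approach in enumerating Heisenberg extensions}, La Matematica (2023).

\bibitem{Koch} H. Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.

\bibitem{KP} P. Koymans and C. Pagano, \emph{On Malle's conjecture for nilpotent groups}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 310--354.

\bibitem{Landau} E. Landau, \emph{Verallgemeinerung eines P\'olyaschen Satzes auf algebraische Zahlk\"orper}, Nachr. Ges. Wiss. G\"ottingen (1918), 478--488.

\bibitem{Malle1} G. Malle, \emph{On the distribution of Galois groups}, J. Number Theory \textbf{92} (2002), 315--329.

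\bibitem{Malle2} G. Malle, \emph{On the distribution of Galois groups, II}, Experiment. Math. \textbf{13} (2004), 129--135.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Rademacher} H. Rademacher, \emph{On the Phragm\'en--Lindel\"of theorem and some applications}, Math. Z. \textbf{72} (1959), 192--204.

\bibitem{Serre} J.-P. Serre, \emph{Topics in Galois Theory}, Jones and Bartlett, 1992.

\bibitem{Wright} D.~J. Wright, \emph{Distribution of discriminants of abelian extensions}, Proc. London Math. Soc. (3) \textbf{58} (1989), 17--50.

\end{thebibliography}

\end{document}
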